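# Closed-form anomalous scaling in a random shell model for a passive scalar

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fourth-order exponent of the Benzi–Biferale–Wirth shell model is obtained in closed form, as a root of an explicit infinite-product equation. The other roots give all subleading exponents. No scaling ansatz or fusion rule is assumed. The same equation determines the flatness, up to a bounded factor, at every shell and every diffusivity. It shows that intermittency survives in the singular limit $\xi\to0$, and that the flatness follows a second power law in the far dissipation range. Near the laminar limit, a lognormal law with a controlled error is proved at all even orders.

---

Structure functions in turbulence scale with exponents that depend nonlinearly on their order. For a scalar advected by Kraichnan's white-in-time Gaussian flow [1], this anomaly was traced to zero modes of the closed moment equations and computed perturbatively [2]. Wirth and Biferale [3] found the same phenomenon numerically in a shell model with velocity roughness $\xi$.

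Benzi, Biferale and Wirth [4] then computed $\zeta_4$ non-perturbatively in a nearest-neighbour model. They reduced the problem to a recursion by a scaling ansatz, solved it by a self-consistent iteration, and argued that the anomaly tends to vanish as $\xi\to0$ at fixed diffusive scale. The method was extended to higher orders in [5], and its reliance on fusion rules is discussed in [6]. The recent treatment of Thalabard and Mailybaev [7] still uses the ansatz and a numerical iteration. Formal lognormal exponents were derived in [8] for a different model, in which weak noise perturbs a steady velocity. To our knowledge no closed form for $\zeta_4$ has been given.

In this letter we prove three results. (i) The recursion of [4] can be solved exactly, and its solution gives the complete asymptotic expansion of the fourth moment. (ii) The flatness of the forced, diffusive system is an explicit product over shells, up to constants uniform in the diffusivity and down to $\xi=0$. (iii) All even orders follow a lognormal law when $(2-\xi)\ln\lambda$ is small enough.

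Let $k_n=\lambda^n$, $\lambda>1$ and $0\le\xi<2$. The model is the Stratonovich system

$$\Big(\frac{d}{dt}+\kappa k_n^2\Big)\theta_n=i\big[k_{n+1}\theta_{n+1}^*u_n^*-k_n\theta_{n-1}^*u_{n-1}^*\big]+\delta_{n1}f,\qquad \theta_0=\theta_{N+1}=0 .$$

Here $u_n$ and $f$ are independent complex white noises, and $u_n$ has intensity $k_n^{-\xi}$. Set

$$x=\lambda^{\xi-2},\qquad a_n=x^{-n},\qquad \nu_n=2\kappa\lambda^{-2}k_n^{\xi},\qquad s_n=1+x+\nu_n .$$

After time is rescaled by $\lambda^2$, Itô's formula shows that the energies $e_n=|\theta_n|^2$ have the generator

$$\sum_{n<N} a_n\big[b\,e_ne_{n+1}(\partial_n-\partial_{n+1})^2-(e_n-e_{n+1})(\partial_n-\partial_{n+1})\big]-\sum_n\nu_na_ne_n\partial_n+F(be_1\partial_1^2+\partial_1), \tag{1}$$

with $b=1$ and injection rate $F>0$. Real shell variables, as in [7], give $b=2$. We allow any $b>0$ unless stated otherwise.

Write $S_{2p}(n)=\langle e_n^p\rangle$ for the stationary moments. Let $D_p(n_1,\dots,n_p)$ be $\langle e_{n_1}\cdots e_{n_p}\rangle$ divided by $\prod_{j<\mu}(1+jb)$ for each shell that occurs $\mu$ times. Applying (1) to monomials gives

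$$\mathcal LD_p=-F\sum_{i:\,n_i=1}D_{p-1}(\mathbf n\setminus n_i),\qquad D_0=1, \tag{2}$$

$$\mathcal L=\sum_ia_{n_i}(\nabla_i^++x\nabla_i^--\nu_{n_i})+b\sum_{i,j:\,n_j=n_i+1}a_{n_i}(\nabla_i^++\nabla_j^-).$$

Here $\nabla_i^\pm$ is the increment under $n_i\to n_i\pm1$, and jumps out of $[1,N]$ are omitted. This is the known duality with the symmetric inclusion process [9].

For $N=\infty$ we use the following comparison principle. Suppose that $h\to0$ as $\max n_i\to\infty$, that $\mathcal Lh\ge0$ on a set, and that $h\le0$ off that set. Then $h\le0$ everywhere. Indeed, a positive maximum would propagate to all larger $n_1$, contradicting the decay.

For $\kappa>0$, (1) bounds every moment of $\sum e_n$ uniformly in $N$, and energy balance gives $\langle e_n\rangle\le F/(\nu_na_n)$. By Cauchy–Schwarz, $D_p=O(x^{\max n_i/2})$ uniformly in $N$. Hence, as $N\to\infty$, $D_p$ converges to the unique decaying solution of (2). By comparison this solution increases as $\kappa\downarrow0$, and "$\kappa=0$" will mean that limit. It is finite and decaying whenever the $\kappa=0$ equations have decaying supersolutions, which we construct below.

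We abbreviate $E_n=D_1(n)$ and $D=D_2$. The letters $c,K$ denote positive constants, and $\asymp$ means that a ratio lies between two such constants.

Consider first a constant $\nu_n=\nu$. This covers $\kappa=0$ for any $\xi$, and $\xi=0$ for any $\kappa$. Then $E_n\propto r^n$, where $r\in(0,x]$ solves $r+x/r=s=1+x+\nu$. Put $Y=(1+z)(1+x/z)$ and $(A;x)_j=\prod_{i=0}^{j-1}(1-Ax^i)$.

**Result (i).** *Consider the equation $G=H$, where*

$$G=\frac{x}{x+r^2}\,\frac{(r^2/z;x^2)_\infty\,(r^2z/x;x^2)_\infty}{(r^2x/z;x^2)_\infty\,(r^2z;x^2)_\infty},\qquad H=\frac{b\,(Y-2s)}{(1+b)Y-2bs}. \tag{3}$$

*Apart from $-1$ and $-x$, its complex roots are $z_j$ and $x/z_j$, $j\ge0$. They are real and simple, with*

$$r^2<z_0<r,\qquad r^2x^{2j}<z_j<r^2x^{2j-1}\quad(j\ge1).$$

*There are amplitudes $A_j$, with $A_0>0$, such that for every $J$*

$$S_4(n)=\sum_{j<J}A_jz_j^n+O(z_J^n). \tag{4}$$

In particular, for the model of [4] at $\kappa=0$, the number $z=\lambda^{-\zeta_4}$ is the only root in $(x^2,x)$ of

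$$\boxed{\;\frac{(x^2/z;x^2)_\infty\,(xz;x^2)_\infty}{(x^3/z;x^2)_\infty\,(x^2z;x^2)_\infty}=\frac{(1+x)(1-z)(x-z)}{2(x+z^2)}\;}$$

The $j$-th exponent lies strictly between $(2j+1)(2-\xi)$ and $(2j+2)(2-\xi)$.

We begin by finding the zero modes; that they govern $S_4$ is proved afterwards. Substitute $z^mC_l$ for $D(m,m+l)$ in $\mathcal LD=0$ and divide by $a_{m+l}z^m$. This gives

$$(1+x/z)C_1-sC_0=0, \tag{5}$$

$$(1+x^{l+1}/z)C_{l+1}-s(1+x^l)C_l+(x+zx^l)C_{l-1}+\delta_{l1}\,bx\,[(1+z)C_0-2C_1]=0,\quad l\ge1. \tag{6}$$

Call (6) without its last term the free recursion. It maps $y^l$ to $\chi(y)y^l+\chi(xy/z)(xy)^l$, where

$$\chi(y)=y-s+x/y=(x/y)(1-y/r)(1-ry/x).$$

It therefore has the solution

$$\phi_l(z)=\sum_{j\ge0}c_j(z)(rx^j)^l,\qquad c_j(z)=\frac{(r^2/z;x)_j\,(x/z;x)_j}{(x;x)_j\,(r^2;x)_j}\,(-z)^j, \tag{7}$$

convergent for $|z|x^l<1$. The functions $\psi_l=(-zx^l;x)_\infty\phi_l$ obey

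$$x\psi_{l-1}=s(1+x^l)\psi_l-(1+zx^l)(1+x^{l+1}/z)\psi_{l+1}.$$

They thus extend analytically to all $z\ne0$, with $\psi_l=O(r^l)$ locally uniformly.

Take $C_l=\phi_l$ for $l\ge1$, and define $C_0$ by (5). The only remaining equation, $l=1$, becomes

$$W:=[(1+b)Y-2bs]\,\psi_1-s\psi_0=0. \tag{8}$$

The key point is that $\psi_0$ and $\psi_1$ can both be summed. The Bailey–Daum formula [10] states that, for $|x/B|<1$,

$$\sum_{j\ge0}\frac{(A;x)_j(B;x)_j}{(x;x)_j(Ax/B;x)_j}\Big(-\frac xB\Big)^j=\frac{(-x;x)_\infty(Ax;x^2)_\infty(Ax^2/B^2;x^2)_\infty}{(Ax/B;x)_\infty(-x/B;x)_\infty}.$$

With $A=r^2/z$ and $B=x/z$ it gives

$$\psi_0=\frac{(-x;x)_\infty}{(r^2;x)_\infty}\,(r^2x/z;x^2)_\infty(r^2z;x^2)_\infty . \tag{9}$$

Next, (7) shows that $c_j(z)\chi(rx^{j+1}/z)=(z/r)(1-r^2/z)(1-x/z)\,c_j(z/x)$. Summing over $j$ for $|z|<x$ gives

$$z\phi_{-1}-s\phi_0+(x/z)\phi_1=(z/r)(1-r^2/z)(1-x/z)\,\phi_0(z/x).$$

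Eliminating $\phi_{-1}$ by the free recursion at $l=0$, we find

$$s\phi_0-(1+x/z)\phi_1=\frac{z+x}{r}\,(1-r^2/z)\,\phi_0(z/x).$$

By (9) and $rs=x+r^2$, this says that $Y\psi_1=s\psi_0(1-G)$. Consequently

$$W=s\psi_0\,\frac{(1+b)Y-2bs}{Y}\,(H-G). \tag{10}$$

To locate the roots, let $Y_j$ be the value of $Y$ at $z=r^2x^j$. Then $2s<Y_0<Y_1<\cdots$, because $Y_0-2s=(1-r)^2+x(1-1/r)^2$. The identity

$$(1-r^2x^j/z)(1-r^2x^{j-1}z)=r^2x^{j-1}(Y_j-Y)$$

shows that $\psi_0$, $\psi_1$ and $G$ depend on $Y$ only. Since $G=1$ at $Y=0$,

$$G=\prod_{j\ge0}\frac{1-Y/Y_{2j}}{1-Y/Y_{2j+1}} .$$

For $\operatorname{Im}Y>0$, $-\arg G$ is the total angle under which the disjoint intervals $[Y_{2j},Y_{2j+1}]$ are seen. Hence $\operatorname{Im}G<0$, while $\operatorname{Im}H>0$. The zeros of $H-G$ are therefore real and simple, and $H-G$ increases between its poles $2bs/(1+b),Y_1,Y_3,\dots$

There is exactly one zero between consecutive poles, and $Y=0$ is the only one to their left. Since $H-G$ is negative at $2s$ and positive at each $Y_{2j}$, the other zeros lie in $(2s,Y_0)$ and in the intervals $(Y_{2j-1},Y_{2j})$. Now $Y$ decreases on $0<z<\sqrt x$, and $Y(r)\le2s$. This proves the assertions about the roots. By (10), the zeros of $W$ are exactly $z_j$ and $x/z_j$, and they are simple.

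As a check, take the parameters of [7]: $b=2$, $\lambda=2^{1/3}$, $\xi=2/3$ and $r=x$. Substituting the value $\zeta_4\simeq2.357$ reported there gives $0.059$ for both $G$ and $H$.

The leading mode is positive. Indeed, $\phi_l=r^l$ at $z=x$. As $z$ decreases to $z_0$, $\phi_0$ stays positive by (9), and so does $\phi_l$ for large $l$. If some $\phi_l$ reached zero first, the signs in the free recursion would force both neighbours, and then $\phi_0$, to vanish.

Define the flatness multiplier $\Lambda(x,r)=z_0/r^2$ and the profile $\Gamma_l=C_l/r^l$. From (5) and (7),

$$\Gamma_l=\sum_{j\ge0}\frac{(1/\Lambda;x)_j\prod_{i=1}^j(x^i-r^2\Lambda)}{(x;x)_j\,(r^2;x)_j}\,x^{jl}\quad(l\ge1),\qquad \Gamma_0=\frac{r^2+x/\Lambda}{r^2+x}\,\Gamma_1 .$$

Written in terms of $\Lambda$, equation (3) is analytic also at $r=0$, where it reads

$$\frac{(1/\Lambda;x^2)_\infty}{(x/\Lambda;x^2)_\infty}=\frac b{1+b}. \tag{11}$$

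On $\Lambda>1$, each factor $(1-x^{2j}/\Lambda)/(1-x^{2j+1}/\Lambda)$ has positive derivative, and the product rises from $0$ to $1$. So (11) has one simple root there. At $r=0$ every term of $\Gamma_l$ is positive.

Fix $\xi_*<2$, and regard $(x,r)$ as independent parameters in the compact set

$$\mathcal P=\{\lambda^{-2}/2\le x\le\lambda^{\xi_*-2},\ 0\le r\le x\}.$$

By the implicit function theorem and the series above, $\Lambda$ and $\Gamma_l$ are Lipschitz on $\mathcal P$, uniformly in $l$. Moreover,

$$\min\Lambda>1,\qquad \max r\Lambda<1,\qquad \Gamma_l\asymp1,\qquad|\Gamma_{l+1}-\Gamma_l|\le Kx^l. \tag{12}$$

We now turn to the infrared and ultraviolet boundaries, and let $\nu_n$ vary. The ratios $r_n=E_n/E_{n-1}$ are given by the continued fraction $r_n=x/(s_n-r_{n+1})$, which also defines $r_1$. Since $s_n$ is nondecreasing, $x\ge r_1\ge r_2\ge\cdots>0$. Set

$$w_n=a_{n-1}/r_n=a_n(s_n-r_{n+1}),\qquad x_n=w_n/w_{n+1}=x\,r_{n+1}/r_n,\qquad \pi_n=(x_n,r_{n+1}).$$

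Then $a_n\le w_n\le a_ns_n\le2w_n$, and $\pi_n\in\mathcal P$ for $\xi\le\xi_*$.

**Result (ii).** *Let $b=1$, or let $\nu_n$ be constant. For all $0\le\xi\le\xi_*$, $\kappa\ge0$ and $n\ge1$,*

$$\frac{S_4(n)}{S_2(n)^2}\asymp\prod_{j=1}^n\Lambda(\pi_j), \tag{13}$$

*with constants depending only on $\lambda$, $\xi_*$ and $b$.*

The proof needs a barrier. Put $t_n=(r_{n+1}+x)/s_n\le2x/(1+x)$. For small $\eta>0$ and $l=n-m\ge1$, define

$$\Psi(m,n)=\Big(1+\eta\sum_{j=2}^lx^{j/2}\Big)E_n,\qquad \Psi(n,n)=(t_n+\eta)E_n .$$

Then $\Psi\asymp E_n$. We claim that

$$\mathcal L\Psi\le-c\,w_nx^{l/2}E_n\qquad(l\ge0). \tag{14}$$

For $l\ge2$, use the equation for $E_n$ together with $a_nr_{n+1}\le xw_n$. This gives

$$\mathcal L\Psi/E_n\le-\eta(w_n+a_m)x^{l/2}(1-x^{3/2}).$$

For $l=0$, we have $\mathcal L\Psi/E_n=-2\eta a_ns_n$. For $l=1$,

$$\frac{\mathcal L\Psi}{w_nE_n}\le(t_m-1)+r_n(t_n-1)+b\,[t_m+r_nt_n-2r_n]+K\eta .$$

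If $b=1$, insert $t_m\le(r_n+x)/(1+x)$ and $t_n\le2x/(1+x)$. If $\nu$ is constant, the square bracket equals $-r\nu/s\le0$. In both cases the right side is at most $-(1-x)/(1+x)+K\eta$, which is negative for small $\eta$. At $m=1$, the omitted jump would have increased $\Psi$, so these inequalities persist. This proves (14).

On the forced row $m=1$ we have $F\le w_1E_1\le w_nx^{l/2}E_1$. Comparison therefore gives $D\le KE_1\Psi$. Also, $E_mE_n$ is a subsolution of (2), since the term proportional to $b$ contributes a square; this is the positive correlation known for inclusion processes [9]. Hence

$$U(m,n)=\frac{D(m,n)}{E_mE_n}\qquad\text{satisfies}\qquad U(1,n)\asymp1 .$$

For $2\le m\le n$, equation (2) becomes $\mathcal MU=0$, where

$$\mathcal MU=\sum_{i=m,n}w_i\Big(\nabla_i^-+\frac{r_{i+1}^2}{x_i}\nabla_i^+\Big)U+\delta_{l1}\,bw_n\big[U(m,m)+r_n^2U(n,n)-2r_nU(m,n)\big].$$

The coefficients of $\mathcal M/w_n$ depend only on $\pi_m,\dots,\pi_n$. When these coincide, we recover the problem solved above.

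Fix a row $j\ge2$, and let $\Lambda_j,\Gamma^{(j)}$ be the solution at $\pi_j$. For $m\ge j-1$ set

$$V(m,n)=\Lambda_j^{m-j+1}\Gamma^{(j)}_{n-m},\qquad \tilde\Psi=\frac{E_j\Psi}{E_mE_n}.$$

Subtract the equation with coefficients frozen at $\pi_j$. By (12) and $w_m/w_n=x_m\cdots x_{n-1}$, for $m\ge j$,

$$|\mathcal MV|\le Kw_n(l+1)x^l\Lambda_j^{m-j}\sum_{i=j}^n|\pi_{i+1}-\pi_i| .$$

On the other hand, (14) and the monotonicity of $r_i$ give

$$-\mathcal M\tilde\Psi\ge c\,w_nx^{l/2}r_{j+1}^{-(m-j)}.$$

Choose $q<1$ larger than both $\sqrt x$ and $r\Lambda$ throughout $\mathcal P$. Then

$$|\mathcal MV|\le Kv_j\,(-\mathcal M\tilde\Psi),\qquad v_j=\sum_{i\ge j-1}q^{i-j+1}|\pi_{i+1}-\pi_i| .$$

Thus $V\pm Kv_j\tilde\Psi$ are a supersolution and a subsolution on $m\ge j$. Both decay after multiplication by $E_mE_n$, and $\tilde\Psi\le K$ on row $j$.

Let $M_j^+$ and $M_j^-$ be the supremum and infimum over $l$ of $U(j,j+l)/\Gamma_l^{(j)}$. Since $\Gamma^{(j-1)}/\Gamma^{(j)}=1+O(v_j)$, comparison with the data on row $j-1$ yields

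$$M_j^+\le(1+Kv_j)\Lambda_jM_{j-1}^+,\qquad M_j^-\ge(1-Kv_j)\Lambda_jM_{j-1}^- . \tag{15}$$

Positive constants are subsolutions for $\mathcal M$, so we also have $M_j^-\ge cM_{j-1}^-$.

It remains to sum the errors. The sequence $r_i$ is monotone, and

$$\ln x_i=\ln x-\ln\frac{s_{i+1}}{s_i}+\ln\Big(1-\frac{r_{i+1}}{s_i}\Big)-\ln\Big(1-\frac{r_{i+2}}{s_{i+1}}\Big)$$

is a sum of bounded monotone sequences. Hence $\sum_jv_j\le K$, uniformly in $\kappa$ and $\xi$. Only a bounded number of rows can have $Kv_j>1/2$ in (15), and on those we use the cruder lower bound. Iteration gives $M_n^\pm\asymp\prod_{j\le n}\Lambda_j$, which proves (13).

We can now finish the proof of (i). For constant $\nu$ we have just shown that $D(m,m+l)\asymp z_0^mr^l$. Therefore

$$\hat C_l(z)=\sum_{m\ge1}z^{-m}D(m,m+l)$$

converges for $|z|>z_0$ and is $O(r^l)$. Extend $D$ by zero to $m\le0$. The homogeneous equations then fail only on the rows $m=0,1$, by terms $O(r^l)$. After division by $a_{m+l}$, we see that $\hat C_l$ satisfies (5) and (6) with right sides $f_l=O(x^lr^l)$ that are affine in $1/z$.

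The weights

$$\omega_l=x^{-l}(-x/z;x)_l\,\psi_l(x/z)$$

are proportional to $x^{-l}\phi_l(x/z)$, so they solve the adjoint of the free recursion. Multiply (6) by $\omega_l$ and sum over $l\ge1$. The sums converge absolutely, since $\omega_l=O((r/x)^l)$. Only $\hat C_0$ and $\hat C_1$ survive, with coefficients $(1+b)Y\psi_1$ and $-(1+x/z)(\psi_0+2b\psi_1)$. Using (5) we obtain

$$W\hat C_0=(\psi_0+2b\psi_1)f_0+\sum_{l\ge1}\omega_lf_l .$$

The right side is analytic for $z\ne0$. Hence $\hat C_0$ continues meromorphically, with at most simple poles at the $z_j$. Shrinking the contour in

$$S_4(n)=\frac{1+b}{2\pi i}\oint z^{n-1}\hat C_0(z)\,dz$$

gives (4). The lower bound on $D$ gives $A_0>0$.

Let us draw the consequences of (13) for $b=1$. Fix $\xi>0$, suppose $0<\nu_1\le1$, and let $d$ be the last shell with $\nu_d\le1$. The continued fraction gives $x-r_j\le x(\nu_j+x-r_{j+1})$, so $\sum_{j\le d}|\pi_j-(x,x)|$ is bounded uniformly in $\kappa$. For $j>d$ it gives $\pi_j=(\lambda^{-2},0)+O(1/\nu_j)$, with a summable error. Therefore, uniformly in $\kappa$,

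$$\frac{S_4(n)}{S_2(n)^2}\asymp\begin{cases}k_n^{\rho_4},&n\le d,\\[2pt] k_d^{\rho_4}\,(k_n/k_d)^{\rho_\infty},&n\ge d,\end{cases}$$

where

$$\rho_4=\log_\lambda\Lambda(x,x),\qquad \rho_\infty=\log_\lambda\Lambda(\lambda^{-2},0).$$

The far dissipation range thus has its own anomalous exponent. It is given by (11) with $x=\lambda^{-2}$ and does not depend on $\xi$.

In the singular limit $\xi\to0$ at fixed diffusive scale, $\nu_n$ tends to a constant $\nu$, and the flatness exponent is $\log_\lambda\Lambda(\lambda^{-2},r)$. Diffusion does lower the quantity $2(2-\xi)-\zeta_4$ considered in [4], but it also steepens $S_2$. By (12) and (13), the flatness grows at least like a fixed positive power of $k_n$, for every $\kappa$ and every $\xi\le\xi_*$. Intermittency therefore does not vanish in this limit. For $\lambda=2$, evaluating the products by hand gives the exponent $0.53$ at $\nu=0$ and $0.84$ as $\nu\to\infty$. Jensen's inequality, $S_{2p}/S_2^p\ge(S_4/S_2^2)^{p-1}$, extends the conclusion to every real $p\ge2$.

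Finally, we treat higher orders near the laminar limit. Let $\epsilon=(2-\xi)\ln\lambda$.

**Result (iii).** *Let $\kappa=0$. There are $c,K$, depending only on $b$, such that for every integer $2\le p\le c/\epsilon$, every limit point $\zeta_{2p}$ of $-n^{-1}\log_\lambda S_{2p}(n)$ satisfies*

$$\Big|\frac{\zeta_{2p}}{2-\xi}-p+\frac b4\,p(p-1)\,\epsilon\Big|\le Kp^3\epsilon^2 . \tag{16}$$

Put $\delta=1-x$. Away from shell 1, conjugation by $\prod x^{n_i}$ turns $\mathcal L$ into

$$\mathcal N+\frac{b\delta^2}{x}\sum_{n_j=n_i+1}a_{n_i},\qquad \mathcal N=\sum_ia_{n_i}(x\nabla_i^++\nabla_i^-)+b\sum_{n_j=n_i+1}a_{n_i}(x\nabla_i^++x^{-1}\nabla_j^-).$$

We use barriers of pair-product (Jastrow) form, built from

$$g(m,n)=\alpha\min(m,n)+\beta\delta^{-1}x^{|n-m|}-\gamma\,\delta_{mn}.$$

Given $|\eta|\le\delta^2$, we require that, for $l=n-m\ge0$,

$$\mathcal Ng=-a_m\big[\eta\delta+(\eta+b\delta^2/x)\,\delta_{l1}\big]. \tag{17}$$

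The cases $l\ge2$, $l=0$ and $l=1$ give three linear equations:

$$\frac{1+x}{x}\beta=\alpha-\eta,\qquad(1+x)(\gamma-\beta)=\alpha-\frac{\eta\delta}2,$$

$$(x+x^{-1})[\gamma+b(\gamma-\beta)]-bx\alpha=\eta+\frac{b\delta^2}x .$$

This system is nondegenerate at $x=1$. For small $\delta$ it gives $\beta,\gamma=O(\delta^2)$ and

$$\alpha=\tfrac12b\delta^2+O(\delta^3+|\eta|),\qquad|\nabla_m^\pm g(m,n)|\le K\delta^2x^{\max(m-n,0)}. \tag{18}$$

For $p'\le p$, set

$$\Phi_{p'}=\prod_ix^{n_i}\,\exp\sum_{i<j}g(n_i,n_j).$$

Each jump changes the exponent by $O(p\delta^2)$. Expanding the exponential, $\mathcal L\Phi_{p'}/\Phi_{p'}$ consists of the pair terms (17), the potential term, and three errors. By (18), these are bounded as follows.

* The two jumps attached to an adjacent pair $i,j$ also change its interaction with a third index $h$. This contributes $ba_{n_i}(x-x^{-1})[g(n_i+1,n_h)-g(n_i,n_h)]$, in total $O(p\delta^3)a_{n_i}$ per adjacent pair.
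* The quadratic remainders of those jumps are $O(p^2\delta^4)a_{n_i}$ per adjacent pair.
* By Cauchy–Schwarz, the quadratic remainders of all other jumps total $O(p\delta^4)\sum_{i<j}a_{\min(n_i,n_j)}$.

The missing left jump at shell 1 adds $-a_1(\delta+O(p\delta^2))$ for each of the $N_1$ indices there. For small $p\delta$ we conclude that

$$\frac{\mathcal L\Phi_{p'}}{\Phi_{p'}}=-\big(\eta+O(p\delta^3)\big)\sum_{i<j}a_{\min(n_i,n_j)}\big(\delta+\mathbf 1_{|n_i-n_j|=1}\big)-\sigma N_1a_1\delta,\qquad\tfrac12\le\sigma\le\tfrac32 .$$

Choose $\eta=\pm K_1p\delta^3$, with $K_1$ larger than the implied constant. This is admissible when $p\delta\le1/K_1$, and it fixes the sign of the first term.

Since $g(1,n)$ is bounded, $\Phi_{p'}(1,\mathbf n)\asymp\Phi_{p'-1}(\mathbf n)$. Each $\Phi_{p'}$ also decays, because $p|\alpha|<\epsilon/2$. By induction on $p'$, suitable multiples of these functions are supersolutions of (2) for the upper sign and subsolutions for the lower sign. On the diagonal,

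$$\Phi_p(n,\dots,n)\asymp\big(x^pe^{\alpha p(p-1)/2}\big)^n,\qquad\alpha=\tfrac12b\epsilon^2+O(p\epsilon^3).$$

Comparison now gives (16).

In summary, one equation, (3), determines the fourth-order scaling in the inertial range, in the dissipation range and in the singular limit. The scaling form assumed in earlier calculations follows from the forced equations. We have not found a closed form beyond fourth order, where (16) determines the leading anomaly only for small $p\epsilon$.

**References**

[1] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968); Phys. Rev. Lett. **72**, 1016 (1994).

[2] K. Gawędzki and A. Kupiainen, Phys. Rev. Lett. **75**, 3834 (1995); M. Chertkov, G. Falkovich, I. Kolokolov and V. Lebedev, Phys. Rev. E **52**, 4924 (1995).

[3] A. Wirth and L. Biferale, Phys. Rev. E **54**, 4982 (1996).

[4] R. Benzi, L. Biferale and A. Wirth, Phys. Rev. Lett. **78**, 4926 (1997).

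[5] K. H. Andersen and P. Muratore-Ginanneschi, Phys. Rev. E **60**, 6663 (1999).

[6] R. Benzi, L. Biferale, M. Sbragaglia and F. Toschi, Phys. Rev. E **68**, 046304 (2003).

[7] S. Thalabard and A. A. Mailybaev, J. Stat. Phys. **191**, 131 (2024).

[8] A. A. Mailybaev and S. Thalabard, arXiv:2605.26359 (2026).

[9] C. Giardinà, J. Kurchan, F. Redig and K. Vafayi, J. Stat. Phys. **135**, 25 (2009); C. Giardinà, F. Redig and K. Vafayi, J. Stat. Phys. **141**, 242 (2010).

[10] G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed. (Cambridge University Press, 2004), Eq. (II.9).
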